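\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={3cm,3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A resonance identity and local well-posedness\\ of the negative energy NV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kazeykina and Mu\~noz that the Novikov-Veselov equation at negative energy is locally well-posed in $H^s(\R^2)$, $s>\frac12$, with a lifespan that grows with the size of the energy. When written in the angles of the frequency triangle, the resonance function factorizes and is monotone in one variable. The bilinear estimate then follows from one application of the Cauchy-Schwarz inequality and two elementary integrals. No oscillatory integral, Strichartz estimate or dyadic decomposition is used.
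\end{abstract}

\section{Introduction. Main results}

The Novikov-Veselov (NV) equation at energy $E\in\R$ is the system
\begin{equation}\label{NV}
\begin{aligned}
\partial_t v&=8(\partial_z^3+\partial_{\bar z}^3)v+2\partial_z(vw)+2\partial_{\bar z}(v\bar w)-2E(\partial_z w+\partial_{\bar z}\bar w),\\
\partial_{\bar z}w&=-3\partial_z v ,
\end{aligned}
\end{equation}
for a real function $v(t,x,y)$ with $v(0)=v_0$. Here $z=x+iy$, $\partial_z=\frac12(\partial_x-i\partial_y)$, $\partial_{\bar z}=\frac12(\partial_x+i\partial_y)$, and $w$ is obtained from $v$ by the Fourier multiplier $-3\partial_{\bar z}^{-1}\partial_z$. The equation is the integrable extension of KdV attached to the planar Schr\"odinger operator at the fixed energy $E$ \cite{Man,NV}. We study the case $E<0$, denoted by $NV_-$, whose formal limit as $E\to-\infty$ is the KPII equation.

\medskip

At zero energy, Angelopoulos \cite{A} obtained local well-posedness in $H^s$ for $s>\frac12$. Adams and Gr\"unrock \cite{AG} reached $s>-\frac34$. They observed that the symmetrized symbol of the nonlinearity is a multiple of the resonance function, and combined this fact with Strichartz estimates.

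\medskip

At negative energy, Kazeykina and Mu\~noz \cite{KM} proved local well-posedness for $s>\frac12$; positive energies are treated in \cite{KM2}. Theorem 1.1 of \cite{KM} describes the lifespan $T_E$ as proportional to $|E|$. The precise meaning given to this in \cite[Theorem 5.1]{KM} is that, for fixed $E<0$ and some $\alpha,\ve>0$,
\begin{gather}
T_E\|v_0\|_{H^s}^\alpha\gtrsim|E|^{\alpha\mu},\qquad \mu:=\frac{4s-3}8,\label{KM1}\\
\|\eta(t/T)v\|_{X^{s,\frac12+\ve}}\lesssim\|v_0\|_{H^s},\qquad T<T_E,\label{KM2}
\end{gather}
where $\eta$ is a cutoff function and $X^{s,b}$ is the Bourgain space. Their proof rests on a long stationary phase analysis of the linear flow, followed by Strichartz estimates and dyadic decompositions in frequency and modulation.

Recently Chapouto, Correia and Ramos \cite{CCR} covered the range $s>-1$ at every fixed energy, using an infinite normal form expansion, a gauge transform and the frequency-restricted estimates of \cite{COS}. They also give a direct contraction argument for $s>-\frac34$. Their main theorem is proved by rescaling to small $|E|$ and treating the energy term as a perturbation, and it does not assert that the lifespan grows with $|E|$.

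\medskip

Our purpose is to give an elementary proof that yields both the well-posedness and the growth of the lifespan.

\begin{thm}\label{main}
$NV_-$ is locally well-posed in $H^s(\R^2)$ for every $s>\frac14$. If $s>\frac12$ and $0\le a<1$, the lifespan is at least $c\,|E|^a\|v_0\|_{H^s}^{-2-2a}$, where $c>0$ depends only on $s$ and $a$.
\end{thm}

The quantitative statement is Theorem \ref{Cauchy}. It gives \eqref{KM1}--\eqref{KM2} for every $E<0$ and every $s>\frac12$ (Corollary \ref{corKM}). The range of $s$ in Theorem \ref{main} is of course contained in that of \cite{CCR}.

One may further ask for constants in \eqref{KM1}--\eqref{KM2} that are independent of $E$. We obtain them as $E\to-\infty$ if $s<\frac54$, and as $E\to0$ if $s\ge\frac34$. Appendix \ref{App} shows that they do not exist for $s>\frac54$ and $s<\frac34$, respectively. If $H^s$ is given the norm adapted to $E$ that is implicit in \cite{KM}, we obtain them as $E\to-\infty$ for all $s>\frac12$. We do not decide the borderline case $s=\frac54$, $E\to-\infty$ in the standard norm, nor the related endpoint $a=1$ in Theorem \ref{main}.

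\medskip

The idea of the proof is the following. Three interacting frequencies $\xi=\xi_1+\xi_2\in\Com$ form a triangle. If $R$ is its circumradius, then the resonance function of $NV_-$ turns out to be
\begin{equation}\label{circ}
\Omega=6\re(\xi\xi_1\xi_2)\Big(1+\frac{|E|}{R^2}\Big).
\end{equation}
A negative energy therefore only enlarges $|\Omega|$. The cancellation of Adams and Gr\"unrock survives, and the extra factor produces the gain in $|E|$. Moreover, if we fix $\xi$ and the difference of the two angles adjacent to it, $\Omega$ is a monotone function of their sum, with an explicit derivative. So $\Omega$ can serve as a coordinate, and this replaces all the dispersive estimates.

The remaining ingredients are known. The spaces are those of Bourgain \cite{B}, and \eqref{circ} plays the part of the KPII resonance identity used there. The reduction by Cauchy-Schwarz, with the resonance function as variable of integration, is the method of Kenig, Ponce and Vega \cite{KPV}. The symmetrization comes from \cite{AG}. That the nonlinearity should vanish on the resonant set is in line with the theory of Zakharov and Schulman \cite{ZS} for integrable equations. We are not aware of an earlier occurrence of \eqref{circ} or of the change of variables \eqref{Jac}.

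\medskip

{\bf Notation.} Frequencies are complex numbers, $d\xi$ is Lebesgue measure on $\Com$, and $\jb{x}=(1+|x|^2)^{1/2}$. A hat denotes the Fourier transform in space or in space-time. We fix $\eta\in C_0^\infty(\R;[0,1])$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and put $\eta_T(t)=\eta(t/T)$. From now on, constants implied by $\lesssim$ depend only on $\eta$ and on the exponents, and never on $E$ or $T$.

\section{Resonance estimates for negative energies}

Let $E<0$. The symbols of $\partial_z$ and $\partial_{\bar z}$ are $i\bar\xi/2$ and $i\xi/2$. For real $v$, the transforms of $w$ and $\bar w$ are therefore $-3(\bar\xi/\xi)\hat v$ and $-3(\xi/\bar\xi)\hat v$. After symmetrizing the quadratic term, \eqref{NV} becomes
\begin{equation}\label{eq}
\partial_t\hat v=-ip(\xi)\hat v+\widehat{N(v,v)},\qquad
\widehat{N(u,v)}(\xi):=-\frac{3i}{4\pi^2}\int_\Com m\,\hat u(\xi_1)\hat v(\xi_2)\,d\xi_1 ,
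\end{equation}
where $\xi_2:=\xi-\xi_1$ and
\[
p(\xi):=2\re\Big(\xi^3+3|E|\frac{\xi^2}{\bar\xi}\Big),\qquad
m:=\re\Big[\xi\Big(\frac{\xi_1}{\bar\xi_1}+\frac{\xi_2}{\bar\xi_2}\Big)\Big].
\]
The resonance function is
\[
\Omega:=p(\xi)-p(\xi_1)-p(\xi_2).
\]
For fixed $\xi\ne0$, let $\Gamma:=\{\xi_1:|\xi_1|\le|\xi_2|\}$, and let $S\in[0,1]$ be the sine of the unoriented angle between $\xi_1$ and $\xi$. All that we need to know about the equation is contained in the next lemma.

\begin{lem}[Resonance estimates]\label{key}
Let $0\le\beta<\frac14$, $s>\frac12-\beta$ and $0<\ve<1-4\beta$. For all $\xi\neq0$ and all nonnegative $h\in L^1(\R)$,
\begin{align}
\int_\Gamma\frac{m^2S^{-\ve}}{|\Omega|^{1+2\beta}}\,\frac{d\xi_1}{\jb{\xi_1}^{2s}}&\lesssim|E|^{-2\beta},\label{I}\\
\int_\Gamma\frac{m^2S^{\ve}}{|\Omega|^{2\beta}}\,h(\Omega)\,\frac{d\xi_1}{\jb{\xi_1}^{2s}}&\lesssim|E|^{-2\beta}\|h\|_{L^1}.\label{II}
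\end{align}
\end{lem}

\begin{rem}
The choice $\beta=0$ suffices for well-posedness in $H^s$, $s>\frac12$; a positive $\beta$ gives the growth of the lifespan. The factor $S^\ve$ in \eqref{II} removes a logarithm caused by the stationary point $\xi_1=\xi_2$ of $\Omega$, and we pay for it with the factor $S^{-\ve}$ in \eqref{I}.
\end{rem}

\section{Proof of Lemma \ref{key}}

\subsection{The frequency triangle}

Conjugating all three frequencies leaves both integrands unchanged. It is therefore enough to integrate over the part of $\Gamma$ in the half-plane $\ima(\xi_1\bar\xi)>0$. This half-plane is parametrized by two angles:
\[
\xi=re^{i\theta},\qquad \xi_1=r_1e^{i(\theta+\vp_1)},\qquad \xi_2=r_2e^{i(\theta-\vp_2)},\qquad \vp_1,\vp_2>0,\quad \vp_1+\vp_2<\pi .
\]
Put $\gamma:=\vp_1+\vp_2$ and $\delta:=\vp_1-\vp_2$. Then $S=\sin\vp_1$, and the law of sines reads
\begin{equation}\label{sines}
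\frac{\sin\vp_1}{r_2}=\frac{\sin\vp_2}{r_1}=\frac{\sin\gamma}{r}.
\end{equation}
On $\Gamma$ we have $r_1\le r_2$ and $r\le2r_2$. We shall use the quantities
\begin{equation}\label{defs}
\chi:=|\cos(3\theta+\delta)|,\qquad \rho:=\frac{|\xi_2-\xi_1|}{r_2},\qquad Y:=\frac{4|E|S^2}{r_2^2},\qquad D:=r_2^2\rho^2+r^2Y .
\end{equation}

\subsection{Study of the resonance function}

\begin{lem}\label{ident}
We have
\begin{equation}\label{fact}
m=2r\cos\gamma\,\cos(3\theta+\delta),\qquad \Omega=6rr_1r_2(1+Y)\cos(3\theta+\delta).
\end{equation}
For fixed $\xi$ and $\delta$ with $\chi\ne0$, the function $\Omega$ is strictly monotone in $\gamma$, and
\begin{equation}\label{Jac}
d\xi_1=\frac{r_1r_2}{6r\chi D}\,d\Omega\,d\delta .
\end{equation}
\end{lem}

\begin{proof}
The formula for $m$ follows from $e^{2i\vp_1}+e^{-2i\vp_2}=2e^{i\delta}\cos\gamma$. As for $\Omega$, we have
\[
\xi^3-\xi_1^3-\xi_2^3=3\xi\xi_1\xi_2=3rr_1r_2\,e^{i(3\theta+\delta)} .
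\]
Writing $\xi^2/\bar\xi=(\xi_1+\xi_2)e^{2i\theta}$ and using \eqref{sines} twice, we also get
\begin{align*}
\frac{\xi^2}{\bar\xi}-\frac{\xi_1^2}{\bar\xi_1}-\frac{\xi_2^2}{\bar\xi_2}
&=e^{3i\theta}\big[r_1e^{i\vp_1}(1-e^{2i\vp_1})+r_2e^{-i\vp_2}(1-e^{-2i\vp_2})\big]\\
&=-2ir_1\sin\vp_1\;e^{3i\theta}\big(e^{2i\vp_1}-e^{-2i\vp_2}\big)
=4r\sin\vp_1\sin\vp_2\;e^{i(3\theta+\delta)} .
\end{align*}
Hence $\Omega=6r\cos(3\theta+\delta)\,G$, where, again by \eqref{sines},
\[
G:=r_1r_2+4|E|\sin\vp_1\sin\vp_2=r_1r_2(1+Y)=\frac{\cos\delta-\cos\gamma}{2}\Big(\frac{r^2}{\sin^2\gamma}+4|E|\Big).
\]
This proves \eqref{fact}, which gives \eqref{circ} because $Y=|E|/R^2$.

Since $r^2-4r_1r_2\cos\gamma=|\xi_2-\xi_1|^2$ and $4|E|\sin^2\gamma=r^2Y$, the last expression for $G$ yields
\[
\partial_\gamma G=\frac{r^2-4r_1r_2\cos\gamma+4|E|\sin^2\gamma}{2\sin\gamma}=\frac{D}{2\sin\gamma}>0 .
\]
Finally, $r_1=r\sin\vp_2/\sin(\vp_1+\vp_2)$ gives $\partial r_1/\partial\vp_2=r_2/\sin\gamma$, so that
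\[
d\xi_1=r_1\,dr_1\,d\vp_1=\frac{r_1r_2}{\sin\gamma}\,d\vp_1\,d\vp_2=\frac{r_1r_2}{2\sin\gamma}\,d\gamma\,d\delta=\frac{r_1r_2}{D}\,dG\,d\delta .\qedhere
\]
\end{proof}

\subsection{Proof of estimate \eqref{I}}

By \eqref{fact}, \eqref{defs} and $r\le2r_2$,
\[
\frac{m^2}{|\Omega|^{1+2\beta}}\lesssim\frac{r^{1-2\beta}}{(r_1r_2)^{1+2\beta}\,Y^{2\beta}}\lesssim\frac{|E|^{-2\beta}}{r_1^{1+2\beta}S^{4\beta}} .
\]
In polar coordinates, the integral is thus bounded by a constant times
\[
|E|^{-2\beta}\int_0^\infty\frac{dr_1}{r_1^{2\beta}\jb{r_1}^{2s}}\int_0^\pi\frac{d\vp_1}{(\sin\vp_1)^{4\beta+\ve}} ,
\]
and both factors are finite.

\subsection{Proof of estimate \eqref{II}}

We need three inequalities:
\begin{equation}\label{three}
|\sin\delta|\le\rho S,\qquad S\le\tfrac32\rho,\qquad D(1+Y)^{2\beta}\ge(r_2\rho)^{2-4\beta}(4|E|S^2)^{2\beta}.
\end{equation}
The number $e^{-i\theta}(\xi_2-\xi_1)$ has modulus $r_2\rho$. By \eqref{sines}, its real part is $r_2\sin\delta/S$ and its imaginary part is $-2r_1S$. The real part gives the first inequality. The imaginary part gives the second, since $r_2S\le(r_2-r_1)+r_1S\le\frac32r_2\rho$. The third is a weighted geometric mean of $D\ge r_2^2\rho^2$ and
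\[
D(1+Y)\ge(|\xi_2-\xi_1|^2+r^2)Y=2(r_1^2+r_2^2)Y\ge4|E|S^2 .
\]

Now we change variables by \eqref{Jac}. Using \eqref{fact}, the bound $r_1^{1-2\beta}\le\jb{r_1}^{2s}$, and then \eqref{three}, we find that the factor multiplying $h(\Omega)\,d\Omega\,d\delta$ is
\[
\frac{m^2S^\ve}{|\Omega|^{2\beta}\jb{r_1}^{2s}}\,\frac{r_1r_2}{6r\chi D}
\lesssim\frac{(rr_2)^{1-2\beta}S^\ve}{D(1+Y)^{2\beta}}
\lesssim\frac{|E|^{-2\beta}S^\ve}{\rho^{2-4\beta}S^{4\beta}}
\lesssim\frac{|E|^{-2\beta}}{(\rho S)^{1-\ve/2}}
\le\frac{|E|^{-2\beta}}{|\sin\delta|^{1-\ve/2}} .
\]
In the third step we used $S\lesssim\rho$ in the forms $\rho^{2-4\beta}S^{4\beta}\gtrsim\rho S$ and $S^\ve\lesssim(\rho S)^{\ve/2}$. Integration over $\Omega\in\R$ and $|\delta|<\pi$ proves \eqref{II}. \qed

\section{Bilinear estimates}

Let $U(t)$ be the multiplier $e^{-itp(\xi)}$, and put $\sigma:=\tau+p(\xi)$. We use the Bourgain norm at the time scale $T>0$:
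\begin{equation}\label{X}
\|u\|_{X^{s,b}_T}^2:=\frac1T\int\jb{\xi}^{2s}\jb{T\sigma}^{2b}|\hat u(\tau,\xi)|^2\,d\tau\,d\xi .
\end{equation}
For $T=1$ this is the usual norm of $X^{s,b}$, and different values of $T$ give equivalent norms. In the rest of the paper we assume that
\begin{equation}\label{par}
0\le\beta<\tfrac14,\qquad s>\tfrac12-\beta,\qquad \tfrac12<b<\tfrac34,\qquad b\ge\tfrac12+\beta .
\end{equation}

\begin{prop}\label{bil}
For all $E<0$ and $T>0$,
\[
\|N(u,v)\|_{X_T^{s,b-1}}\lesssim T^{-\frac12-\beta}|E|^{-\beta}\|u\|_{X_T^{s,b}}\|v\|_{X_T^{s,b}} .
\]
\end{prop}

\begin{proof}
Let $f=\jb{\xi}^s\jb{T\sigma}^b|\hat u|$ and $g=\jb{\xi}^s\jb{T\sigma}^b|\hat v|$. Write $\tau=\tau_1+\tau_2$ and $\sigma_j=\tau_j+p(\xi_j)$. Then $\sigma_1+\sigma_2=\sigma-\Omega$, and since $2b>1$,
\[
\int\frac{d\tau_1}{\jb{T\sigma_1}^{2b}\jb{T\sigma_2}^{2b}}\lesssim\frac1{T\jb{T(\sigma-\Omega)}^{2b}} .
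\]
We apply the Cauchy-Schwarz inequality in $(\tau_1,\xi_1)$. The resulting kernel is symmetric in $\xi_1$ and $\xi_2$, so we may restrict it to $\Gamma$, where $\jb{\xi}\le2\jb{\xi_2}$. This gives
\[
\jb{\xi}^{2s}\jb{T\sigma}^{2b-2}|\widehat{N(u,v)}|^2\lesssim\frac JT\,(f^2*g^2),\qquad
J:=\int_\Gamma\frac{m^2}{\jb{T\sigma}^{2-2b}\jb{T(\sigma-\Omega)}^{2b}}\,\frac{d\xi_1}{\jb{\xi_1}^{2s}} .
\]
The integral of $f^2*g^2$ equals $T^2\|u\|_{X^{s,b}_T}^2\|v\|_{X^{s,b}_T}^2$. So it remains to show that $J\lesssim T^{-1-2\beta}|E|^{-2\beta}$, uniformly in $\xi$ and $\sigma$.

Fix $0<\ve<1-4\beta$. We claim that for $x,y\in\R$ and $0<S\le1$,
\begin{equation}\label{split}
\frac1{\jb{x}^{2-2b}\jb{x-y}^{2b}}\lesssim\frac{S^{-\ve}}{|y|^{1+2\beta}}+\frac{S^{\ve(3-4b)}}{|y|^{2\beta}\jb{x-y}^{2b}} .
\end{equation}
If $|x|\le|y|/2$, the left side is $\lesssim\jb{y}^{-2b}\le|y|^{-1-2\beta}$. If $|x|>|y|/2$ and $\jb{x}\le S^{-\ve}$, it is at most $\jb{x}^{4b-2}\jb{x}^{-2b}\lesssim S^{-\ve}|y|^{-1-2\beta}$. In the remaining case, $2-2b\ge2\beta+(3-4b)$ gives $\jb{x}^{2b-2}\lesssim|y|^{-2\beta}S^{\ve(3-4b)}$. This proves the claim.

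Insert \eqref{split} in $J$, with $x=T\sigma$ and $y=T\Omega$. For the first term use \eqref{I}. For the second use \eqref{II}, with $\ve(3-4b)$ in place of $\ve$ and $h(\Omega)=\jb{T(\sigma-\Omega)}^{-2b}$, so that $\|h\|_{L^1}\lesssim T^{-1}$. Each term contributes $O(T^{-1-2\beta}|E|^{-2\beta})$.
\end{proof}

\section{Local well-posedness}

We now state and prove the quantitative form of Theorem \ref{main}. A solution is a real function satisfying the Duhamel formula for \eqref{eq}. The formula has an elementary meaning for $v\in C_tL^2$, because $|m|\le2|\xi|$ makes $N$ bounded from $L^2\times L^2$ to $H^{-3}$.

\begin{thm}\label{Cauchy}
Assume \eqref{par}. There is $c=c(\beta,s,b)>0$ with the following property. Let $E<0$, $M>0$ and
\begin{equation}\label{life}
T_E:=c\,\Big(\frac{|E|^\beta}{M}\Big)^{\frac2{1-2\beta}} .
\end{equation}
For every real $v_0$ with $\|v_0\|_{H^s}\le M$, equation \eqref{NV} has a solution $v\in C([-2T_E,2T_E];H^s)$ with $v(0)=v_0$, and
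\begin{equation}\label{bound}
\|\eta_Tv\|_{X_T^{s,b}}\lesssim\|v_0\|_{H^s},\qquad 0<T\le T_E .
\end{equation}
The solution is unique among restrictions of elements of $X^{s,b}$, and it is a Lipschitz function of $v_0$ in both of these norms.
\end{thm}

Theorem \ref{main} follows by taking $\beta$ close to $\frac14$ for the first assertion, and $\beta=a/(2+2a)$ for the second.

\begin{proof}
\emph{Linear estimates.} We use two standard facts about functions of one variable, valid for $\frac12<b<1$ and for values in a Hilbert space. The space $H^b(\R)$ embeds in the bounded H\"older functions of exponent $b-\frac12$, and
\begin{equation}\label{GTV}
\Big\|\eta(t)\int_0^tF(t')\,dt'\Big\|_{H^b}\lesssim\|F\|_{H^{b-1}} ,
\end{equation}
see \cite[Lemma 2.1]{GTV}. Up to a constant, \eqref{X} is the norm in $H^b(\R;H^s)$ of the function $\tilde u(t):=U(-Tt)u(Tt)$. Hence $X^{s,b}_T$ embeds in the bounded functions of $C(\R;H^s)$, uniformly in $T$, and
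\begin{align}
\Big\|\eta_T\Big[U(t)v_0+\int_0^tU(t-t')F(t')\,dt'\Big]\Big\|_{X_T^{s,b}}&\lesssim\|v_0\|_{H^s}+T\|F\|_{X_T^{s,b-1}},\label{duh}\\
\|\eta_{\la T}u\|_{X_{\la T}^{s,b}}&\lesssim\|u\|_{X_T^{s,b}},\qquad 0<\la\le1 .\label{cut}
\end{align}
To see \eqref{cut}, apply \eqref{GTV} to the derivative of $\tilde u(\la t)$. This bounds the left side by a constant times $\|\tilde u(0)\|_{H^s}+\|\tilde u(\la\,\cdot)\|_{\dot H^b_tH^s}$, and the last term equals $\la^{b-1/2}\|\tilde u\|_{\dot H^b_tH^s}$.

\medskip

\emph{Existence.} Let $T=2T_E$, write $\|\cdot\|$ for the norm of $X_T^{s,b}$, and put
\[
\mathcal D(u,v):=\eta_T\int_0^tU(t-t')N(u,v)(t')\,dt' .
\]
This symmetric bilinear map preserves real functions, since $p$ and $m$ are real and odd. By \eqref{duh} and Proposition \ref{bil},
\begin{equation}\label{K}
\|\eta_TU(t)v_0\|\le C_0\|v_0\|_{H^s},\qquad\|\mathcal D(u,v)\|\le K\|u\|\|v\|,\qquad K:=C_1T^{\frac12-\beta}|E|^{-\beta}.
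\end{equation}
Choose $c$ in \eqref{life} so that $8C_0KM\le1$. Then $v\mapsto\eta_TU(t)v_0+\mathcal D(v,v)$ maps the ball $\|v\|\le2C_0M$ of real functions into itself, with Lipschitz constant $\frac12$. Its fixed point is a solution on $[-T,T]$. It satisfies $\|v\|\le2C_0\|v_0\|_{H^s}$, and the same inequality holds for differences of solutions. Now \eqref{bound} follows from \eqref{cut}.

\medskip

\emph{Uniqueness.} Suppose that $u,v\in X^{s,b}$ are solutions on an open interval and agree at one time, say $t=0$. For small $\la>0$, let $\|\cdot\|_\la$ be the infimum of the $X_\la^{s,b}$ norms of all extensions from $[-\la,\la]$. Since $N(u,u)-N(v,v)=N(u+v,u-v)$, estimate \eqref{K} at the scale $\la$ gives
\[
\|u-v\|_\la\lesssim\la^{\frac12-\beta}|E|^{-\beta}\|u+v\|_\la\|u-v\|_\la .
\]
By \eqref{cut}, $\|u+v\|_\la$ stays bounded as $\la\to0$. Thus $u=v$ near $t=0$. The set of times at which $u$ and $v$ agree is therefore open as well as closed.
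\end{proof}

\begin{cor}\label{corKM}
For every $s>\frac12$ and $E<0$, the bounds \eqref{KM1}--\eqref{KM2} hold. Their constants are independent of $E$ in each of the following cases:
\begin{enumerate}
\item $\frac34\le s<\frac54$ and $E<0$;
\item $s<\frac34$ and $|E|\ge1$, or $s\ge\frac54$ and $|E|\le1$;
\item $s>\frac12$ and $|E|\ge1$, if the weight $\jb{\xi}^s$ in the norms is replaced by $\omega(\xi)=(|E|+|\xi|^2)^{s/2}$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\|u\|_{X^{s,b}}\le\max(T^{\frac12},T^{\frac12-b})\|u\|_{X^{s,b}_T}$, estimate \eqref{bound} gives \eqref{KM2} with $\ve=b-\frac12$. (The constant in \eqref{KM2} has to depend on $T$, already for the linear equation.) Formula \eqref{life} gives \eqref{KM1} with $\alpha=2/(1-2\beta)$, and the constant is independent of $E$ whenever $|E|^\beta\ge|E|^\mu$. Take $\beta=\mu$ in case 1 and $\beta=0$ in case 2.

In case 3, take $\beta=\frac18$. We have $\omega(\xi)\lesssim\omega(\xi_2)$ on $\Gamma$, and $\omega(\xi_1)\ge|E|^{\frac s2-\frac14}\jb{\xi_1}^{\frac12}$. So the proof of Proposition \ref{bil} applies, using Lemma \ref{key} with $s=\frac12$. It replaces $|E|^\beta$ in \eqref{life} by $|E|^{\beta+\frac s2-\frac14}\ge|E|^\mu$.
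\end{proof}

\begin{rem}
The weight $\omega$ is the one implicit in \cite[Section 4]{KM}, where $\jb{\xi}$ is treated as comparable to $|E|^{1/2}$ on the whole lowest frequency block.
\end{rem}

\appendix

\section{Limits of the uniformity in the energy}\label{App}

This appendix is not used in the proofs above. Suppose that \eqref{KM1}--\eqref{KM2} hold in the standard norms, with constants independent of $E$. Taking $T=1$ and using the H\"older embedding, we obtain $c,\ve>0$ such that
\begin{equation}\label{P}
\|v_0\|_{H^s}\le c|E|^\mu\quad\Longrightarrow\quad\|U(-t)v(t)-v_0\|_{H^s}\lesssim t^\ve\|v_0\|_{H^s}\quad\text{for }0\le t\le1 .
\end{equation}
By uniqueness, $v$ agrees with the solution of Theorem \ref{Cauchy} wherever both are defined.

\begin{prop}
Let $s>\frac12$. If \eqref{P} holds for all $E\le-1$, then $\mu\le\frac14$, that is, $s\le\frac54$. If it holds for all $-1\le E<0$, then $\mu\ge0$, that is, $s\ge\frac34$.
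\end{prop}

\begin{proof}
Put $\kappa=|E|^{1/2}$ and $\ell=\min(1,\kappa^{-1})$. Let $\hat v_0=A\ell^{-1/2}\mathbf 1_Q$, where
\[
Q=\{1\le|\re\xi|\le2,\ |\ima\xi|\le\ell/10\},\qquad Q'=\{|\re\xi-3|\le\tfrac12,\ |\ima\xi|\le\ell/10\}.
\]
Then $v_0$ is real and $\|v_0\|_{H^s}\sim A$. For $\xi\in Q'$, the set where $\xi_1,\xi_2\in Q$ has measure $\sim\ell$. On this set $m\ge1$, and $|\Omega|\lesssim1+|E|\ell^2\le2$ by \eqref{fact}. So for a small absolute constant $t_0>0$,
\[
\Big|\int_0^{t_0}\!\!\int e^{it\Omega}m\,\hat v_0(\xi_1)\hat v_0(\xi_2)\,d\xi_1\,dt\Big|\gtrsim A^2\qquad\text{on }Q' .
\]
Take $T=1$ in \eqref{K}, so that $K\sim\kappa^{-2\beta}$, and let $u=\eta U(t)v_0$. If $KA$ is small, the fixed point $v$ satisfies $\|v-u-\mathcal D(u,u)\|\lesssim K^2A^3$. Therefore
\begin{equation}\label{low}
\|\hat v(t_0)\|_{L^2(Q')}\gtrsim A^2\ell^{1/2},\qquad\text{provided that $KA$ and $K^2A\ell^{-1/2}$ are small.}
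\end{equation}

For $\la\ge1$, the function $\la^2v(\la^3t,\la x,\la y)$ solves \eqref{NV} at energy $\la^2E$. Its initial value has norm $\sim\la^{1+s}A$ and has no frequencies in $\la Q'$. Comparing \eqref{P} at $t=t_0\la^{-3}$ with \eqref{low}, we get
\begin{equation}\label{contra}
A\ell^{1/2}\lesssim\la^{-3\ve},\qquad\text{provided also that $\la^{1+s}A(\la\kappa)^{-2\mu}$ is small.}
\end{equation}

Suppose $\mu>\frac14$. Choose $k>0$ with $(1+s)k<2\mu-\frac12$, and then $0<\nu<\min(1,3k\ve)$. Take $\la=\kappa^k$, $A=\kappa^{\frac12-\nu}$ and $\beta=\frac14-\frac\nu8$. As $\kappa\to\infty$, all three smallness conditions hold, and \eqref{contra} gives the contradiction $\kappa^{-\nu}\lesssim\kappa^{-3k\ve}$.

Suppose $\mu<0$. Take $\beta=0$, $\kappa\le1$, and a small constant $A$ for which \eqref{low} applies. For each fixed $\la$, the last smallness condition holds as $\kappa\to0$. Thus $A\lesssim\la^{-3\ve}$ for all $\la\ge1$, which is impossible.
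\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} J. Adams and A. Gr\"unrock, \emph{Low regularity local well-posedness for the zero energy Novikov-Veselov equation}, SIAM J. Math. Anal. 55 (2023), 19--35.

\bibitem{A} Y. Angelopoulos, \emph{Well-posedness and ill-posedness results for the Novikov-Veselov equation}, Commun. Pure Appl. Anal. 15 (2016), 727--760.

\bibitem{B} J. Bourgain, \emph{On the Cauchy problem for the Kadomtsev-Petviashvili equation}, Geom. Funct. Anal. 3 (1993), 315--341.

\bibitem{CCR} A. Chapouto, S. Correia and J. P. Ramos, \emph{Local well-posedness for the Novikov-Veselov equation at subcritical regularity}, arXiv:2611.18046.

\bibitem{COS} S. Correia, F. Oliveira and J. Drumond Silva, \emph{Sharp local well-posedness and nonlinear smoothing for dispersive equations through frequency-restricted estimates}, arXiv:2302.03575.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.

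\bibitem{KM} A. Kazeykina and C. Mu\~noz, \emph{Dispersive estimates for rational symbols and local well-posedness of the nonzero energy NV equation}, arXiv:1502.00968. Statement numbers refer to the arXiv text.

\bibitem{KM2} A. Kazeykina and C. Mu\~noz, \emph{Dispersive estimates for rational symbols and local well-posedness of the nonzero energy NV equation. II}, arXiv:1603.06600.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{Man} S. V. Manakov, \emph{The method of the inverse scattering problem, and two-dimensional evolution equations}, Uspekhi Mat. Nauk 31 (1976), no. 5, 245--246.

\bibitem{NV} A. P. Veselov and S. P. Novikov, \emph{Finite-zone, two-dimensional, potential Schr\"odinger operators. Explicit formulas and evolution equations}, Soviet Math. Dokl. 30 (1984), 588--591.

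\bibitem{ZS} V. E. Zakharov and E. I. Schulman, \emph{Degenerative dispersion laws, motion invariants and kinetic equations}, Physica D 1 (1980), 192--202.

\end{thebibliography}

\end{document}
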